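# On Dynamic Metric Logics of Contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic metric logic describes a metric space with a self-map: its distance modalities refer to closed balls of rational radii, and its temporal modalities refer to orbits. It is known to be decidable when the map is an isometry. We solve the decision problem for contractions and for Lipschitz maps. The logic of all contractions of complete metric spaces is decidable, and in fact TOWER-complete; the same holds for arbitrary metric spaces. In contrast, for each rational $\lambda\in(0,1)$, the logic of $\lambda$-Lipschitz maps is $\Pi^1_1$-complete. For rational $\lambda\ge 1$, it is decidable.

## 1 Introduction

Let $f$ be a map of a metric space $(X,d)$ into itself. Two kinds of modalities can be interpreted in the system $(X,d,f)$. For a positive rational $a$, the formula $\Diamond_a\psi$ holds at $x$ if $\psi$ holds somewhere in the closed ball of radius $a$ around $x$. The temporal modalities $\bigcirc$ (next), $\mathsf F$ (eventually) and $\mathsf G$ (always) are read along the orbit $x,f(x),f^2(x),\dots$. For example, for rational $\lambda>0$, the map $f$ is $\lambda$-Lipschitz iff the system validates
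$$\Diamond_a{\bigcirc}p\to{\bigcirc}\Diamond_{\lambda a}\,p$$
for all $a$. If $X$ is complete and $f$ is a contraction, then Banach's fixed point theorem gives the validity of
$$\mathsf F\,\Diamond_1(p\leftrightarrow{\bigcirc}p).\tag{1}$$

This language, *dynamic metric logic*, is due to Konev, Kontchakov, Wolter and Zakharyaschev [6]. It combines the distance logics of [11, 15] with the temporal part of dynamic topological logic [1, 8]. The topological version is undecidable for continuous maps [7], even on metric spaces [2], and it is not recursively enumerable for homeomorphisms [6]. The metric version behaves better: by [6], the logic of isometries is decidable, though not in elementary time. To our knowledge, the decision problem has remained open for contractions, for nonexpansive maps, and for $\lambda$-Lipschitz maps in general.

We settle it in these cases. Each of the following results holds both for complete and for arbitrary metric spaces.

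- The logic of all contractions is decidable and TOWER-complete (Theorem 4.5).
- For each rational $\lambda\geq 1$, the logic of $\lambda$-Lipschitz maps is decidable. For $\lambda=1$ it is TOWER-complete (Theorem 5.1).
- For each rational $\lambda\in(0,1)$, the logic of $\lambda$-Lipschitz maps is $\Pi^1_1$-complete, and so has no recursive axiomatization (Theorem 5.4).

Thus the decidable logic of all contractions is the intersection of a decreasing chain of highly undecidable logics.

The difficulty with contractions is that they destroy locality. Every point is eventually carried into the unit ball around the fixed point, so the dual $\Box_1$ of $\Diamond_1$ comes to act like a universal modality, and different moments of an orbit become visible to each other. When the ratio is known, a formula can compensate for the shrinking exactly and maintain an infinite grid. When it is not known, we show that one may take it so close to $1$ that an edge of a model keeps almost its full length for a bounded time, and then collapses.

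Several of our tools are adapted from earlier work. Sequences of finite trees of types are a form of quasimodels [3, 6]. Eventualities are controlled by the breakpoint construction of [12], and our use of periodicity to obtain a uniform bound resembles the alternating-colour technique of [9]. Metrics are obtained from weighted paths as in [11, 15]. The device of shortening edges too little to cross a threshold appears in [10] and in [4, Appendix].

Section 2 fixes the language and its semantics. Section 3 develops the combinatorial tool common to both decidability proofs. The class of all contractions is treated in Section 4, and fixed Lipschitz constants in Section 5. The TOWER lower bound is proved in the Appendix.

## 2 Logics and models

### 2.1 Language

*Formulas* are built from propositional variables using $\neg$, $\wedge$, the unary modalities $\bigcirc$ and $\Diamond_a$, and the binary modality $\mathsf U$. The *radius* $a$ is a positive rational written in binary. We put $\Box_a=\neg\Diamond_a\neg$, $\mathsf F\psi=\top\,\mathsf U\,\psi$ and $\mathsf G=\neg\mathsf F\neg$. The only temporal modalities used in our lower bounds are $\bigcirc$, $\mathsf F$ and $\mathsf G$.

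The *reach* $\rho(\psi)$ of a formula is defined recursively. Variables have reach $0$, and $\rho(\Diamond_a\psi)=a+\rho(\psi)$. For any other connective, take the maximum over its arguments.

### 2.2 Semantics

**Definition 2.1.** A *system* is a triple $(X,d,f)$, where $(X,d)$ is a non-empty metric space and $f:X\to X$. A *model* is a system with a valuation of the variables by arbitrary subsets of $X$. The modal truth conditions are:

- $x\models\Diamond_a\psi$ iff $y\models\psi$ for some $y$ with $d(x,y)\le a$;
- $x\models{\bigcirc}\psi$ iff $f(x)\models\psi$;
- $x\models\psi\,\mathsf U\,\chi$ iff there is $n\ge0$ such that $f^n(x)\models\chi$ and $f^i(x)\models\psi$ for all $i<n$.

A system is *$\lambda$-Lipschitz* if $d(f(x),f(y))\le\lambda\, d(x,y)$ for all $x,y$. It is *nonexpansive* if it is $1$-Lipschitz, and it is a *contraction* if it is $\lambda$-Lipschitz for some $\lambda<1$. It is *complete* if its metric is.

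We write $\mathrm{DML}_\lambda$ for the set of formulas valid in all $\lambda$-Lipschitz systems, and $\mathrm{DML}_{<1}$ for the set of formulas valid in all contractions. The logics $\mathrm{DML}^c_\lambda$ and $\mathrm{DML}^c_{<1}$ are defined in the same way from complete systems.

TOWER is the class of problems decidable in time bounded by a tower of exponentials whose height is an elementary function of the input size. Hardness for this class refers to elementary reductions [13].

### 2.3 Expressing convergence

The formula $\mathsf{FG}({\bigcirc}p\to\Diamond_1p)$ is valid in all contractions, but fails for the isometry $x\mapsto x+2$ of the real line. Completeness is also visible in the language: (1) fails for the halving map on $\{2^{-n}\mid n\in\omega\}$ when $p$ holds at every second point. However, the incomplete case reduces to the complete one.

**Lemma 2.2.** *Let $q$ be a variable not occurring in $\varphi$. Obtain $\varphi^q$ from $\varphi$ by recursively replacing each $\Diamond_a\psi$ with $\Diamond_a(\mathsf Gq\wedge\psi^q)$. Then $\varphi$ is satisfiable in a contraction iff $\mathsf Gq\wedge\varphi^q$ is satisfiable in a complete contraction.*

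*Proof.* In any model, the points satisfying $\mathsf Gq$ form an $f$-invariant set $Y$. By induction, $\varphi^q$ holds at $y\in Y$ iff $\varphi$ holds at $y$ in the restriction of the model to $Y$. This gives the 'if' direction. For the other direction, extend the contraction to the completion of the space, and make $q$ true exactly at the original points. ∎

### 2.4 Wedges

A tree with positive weights on its edges is regarded as a metric space with the path metric. The *wedge* of pointed metric spaces $X_t$, $t\in\omega$, is their disjoint union with all base points identified to one point $*$. For $x,y$ from different summands, $d(x,y)=d(x,*)+d(*,y)$. The base point of a rooted tree is its root.

**Lemma 2.3.** *A wedge of complete spaces is complete. If the maps $f_t:X_t\to X_{t+1}$ are $\mu$-Lipschitz and preserve base points, then their union is a $\mu$-Lipschitz self-map of the wedge.*

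*Proof.* A Cauchy sequence has a subsequence inside one summand, or a subsequence $(x_n)$ with terms in pairwise different summands. In the second case $d(x_n,*)\le d(x_n,x_m)$ for $m\neq n$, so $x_n\to *$. The last statement follows from the triangle inequality through $*$. ∎

## 3 Runs of finite trees

Here and in Sections 4 and 5.1, we fix a formula $\varphi$. Rescaling a metric affects neither completeness nor Lipschitz constants, so we assume that all radii in $\varphi$ are integers. Let $A$ be the set of these radii, $\Gamma$ the set of subformulas of $\varphi$, and $R=\max\{1,\rho(\varphi)\}$. Note that $a\le R$ for all $a\in A$.

### 3.1 Types and trees

A *type* is a set $\sigma\subseteq\Gamma$ that respects the Boolean connectives. The *type of a point* in a model is the set of formulas of $\Gamma$ true at it. For types $\sigma,\tau$, we write $\sigma\leadsto\tau$ if for all ${\bigcirc}\psi$ and $\psi\,\mathsf U\,\chi$ in $\Gamma$:

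- ${\bigcirc}\psi\in\sigma$ iff $\psi\in\tau$;
- $\psi\,\mathsf U\,\chi\in\sigma$ iff either $\chi\in\sigma$, or both $\psi\in\sigma$ and $\psi\,\mathsf U\,\chi\in\tau$.

Put $\mathrm{open}(\sigma)=\{\psi\,\mathsf U\,\chi\in\sigma\mid\chi\notin\sigma\}$.

**Definition 3.1.** A *labelling scheme* consists of:

1. a finite set $W$ of *labels*, each with a *length* $\ell(w)\in\omega$;
2. for each $a\in A$, a *fresh* label $a^0$ of length $a$;
3. two maps $w\mapsto w^+$ and $w\mapsto w^\#$ on $W$.

One label $o$ of length $0$ may be designated as *old*. Each of $w^+,w^\#$ is required to be $o$ or to have the same length as $w$.

For the rest of this section we fix such a scheme.

**Definition 3.2.** A *pretree* is a finite rooted tree with the following data. Each node $u$ has a type $\mathrm{tp}(u)$ and a set of *debts* $\mathrm{db}(u)\subseteq\mathrm{open}(\mathrm{tp}(u))$. Each non-root node has a label, which we also regard as the label of the edge to its parent. The *length* of a path is the sum of the lengths of its labels, and the *depth* $\mathrm{dp}(u)$ is the length of the path from the root to $u$. We require that all depths are at most $R$, and that labels of length $0$ occur only at children of the root.

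A pretree is called a *tree for $\varphi$*, or just a *tree*, if it satisfies:

**(Sat)** If $\Diamond_a\psi\in\mathrm{tp}(u)$ and $\mathrm{dp}(u)+\rho(\Diamond_a\psi)\le R$, then $u$ has a child $v$ with label $a^0$ and $\psi\in\mathrm{tp}(v)$.

A branch of a pretree has at most $R+1$ edges. For nodes $u,v$, possibly of different trees, and $c\in A$, we write $u\,S_c\,v$ if
$$\psi\in\mathrm{tp}(v)\text{ implies }\Diamond_c\psi\in\mathrm{tp}(u),\quad\text{for all }\Diamond_c\psi\in\Gamma .$$

### 3.2 Runs and models

**Definition 3.3.** A *step* is a map $g:T\to T'$ between trees, declared to be either *ordinary* or a *reset*, with the following properties.

- **(S1)** $g$ preserves the root, and $\mathrm{tp}(u)\leadsto\mathrm{tp}(g(u))$ for all $u$.
- **(S2)** For an ordinary step, $\mathrm{db}(g(u))=\mathrm{db}(u)\cap\mathrm{open}(\mathrm{tp}(g(u)))$ for all $u$. For a reset, $T$ has no debts, and $\mathrm{db}(g(u))=\mathrm{open}(\mathrm{tp}(g(u)))$ for all $u$.
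- **(S3)** Let $u$ have label $w$ and parent $v$. Then $g(u)$ has label $w^+$ if the step is ordinary, and $w^\#$ if it is a reset. If this new label is $o$, the parent of $g(u)$ is the root; otherwise it is $g(v)$.

A *run* is a sequence of steps $g_t:T_t\to T_{t+1}$, $t\in\omega$, with infinitely many resets, such that $\varphi$ belongs to the type of some node of depth $0$ in $T_0$. A run is *bounded* if for some $N$, any $N$ consecutive steps include a reset.

Steps need not be injective or surjective. By (S3), $\mathrm{dp}(g(u))\le\mathrm{dp}(u)$.

**Lemma 3.4 (Truth lemma).** *Consider a run. Let $X$ be the disjoint union of its trees, or, provided that all roots have the same type, this union with the roots identified. Let $f=\bigcup_t g_t$. Suppose that $d$ is a metric on $X$ such that:*

1. *the ends of any edge labelled $a^0$ are at distance at most $a$;*
2. *if $c\in A$ and $d(u,v)\le c$, then $\mathrm{dp}(v)\le\mathrm{dp}(u)+c$ and $u\,S_c\,v$.*

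*Then $\varphi$ is satisfiable in $(X,d,f)$.*

*Proof.* We first check that for $\psi\,\mathsf U\,\chi\in\Gamma$,
$$\psi\,\mathsf U\,\chi\in\mathrm{tp}(u)\iff\exists n\,\big(\chi\in\mathrm{tp}(f^nu)\text{ and }\forall i<n\ \ \psi\in\mathrm{tp}(f^iu)\big).\tag{2}$$
The direction from right to left follows from (S1). For the converse, (S1) shows that $\psi$ and $\psi\,\mathsf U\,\chi$ stay in the types along the orbit until $\chi$ appears. If $\chi$ never appeared, then $\psi\,\mathsf U\,\chi$ would become a debt at the next reset and would remain one forever. This would prevent any further reset.

Make a variable true at $u$ iff it belongs to $\mathrm{tp}(u)$. By induction on $\psi\in\Gamma$, we show:
$$\text{if }\mathrm{dp}(u)+\rho(\psi)\le R,\text{ then }u\models\psi\iff\psi\in\mathrm{tp}(u).$$
The Boolean cases are immediate. The temporal cases follow from (S1) and (2), since $f$ does not increase depth.

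Now let $\mathrm{dp}(u)+\rho(\Diamond_c\psi)\le R$. By condition 2, the induction hypothesis for $\psi$ applies to every $v$ with $d(u,v)\le c$. If $\Diamond_c\psi\in\mathrm{tp}(u)$, then (Sat) and condition 1 give such a $v$ with $\psi\in\mathrm{tp}(v)$, and so $u\models\Diamond_c\psi$. Conversely, if such a $v$ satisfies $\psi$, then $\psi\in\mathrm{tp}(v)$, and $u\,S_c\,v$ gives $\Diamond_c\psi\in\mathrm{tp}(u)$.

In particular, $\varphi$ is true at a node of $T_0$. ∎

To pass from models to runs, we use the following construction. A *realization* of a pretree $T$ in a model is a map $\pi:T\to X$ such that $\mathrm{tp}(u)$ is the type of $\pi(u)$ for all $u$.

A realized pretree can be *saturated*. Whenever (Sat) fails for $u$ and $\Diamond_a\psi$, add a child of $u$ with label $a^0$ and no debts, and realize it by a point that satisfies $\psi$ and lies within distance $a$ of $\pi(u)$. The new node has depth at most $R$, and each node receives at most $|\Gamma|$ new children. So the process ends with a realized tree.

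A realized tree $T$ can be *advanced* by an ordinary step, and also by a reset if it has no debts. Take a new node $g(u)$ for each $u\in T$, realize it by $f(\pi(u))$, and give it the type of this point. Let (S2) and (S3) determine the debts, labels and parents. The result is a realized pretree. Saturating it gives a realized tree $T'$ and a step $g:T\to T'$.

**Lemma 3.5.** *If a realized tree is advanced repeatedly by ordinary steps, then from some moment on there are no debts.*

*Proof.* There are finitely many debts at the start, and no new ones are created. A debt $\psi\,\mathsf U\,\chi$ of $u$ is true at $\pi(u)$, so it disappears when the orbit of $\pi(u)$ reaches $\chi$. ∎

### 3.3 The pumping lemma

A *compatibility relation* is a decidable, isomorphism-invariant binary relation on trees that is inherited by subtrees containing the root. A run is *compatible* if $T_s$ and $T_t$ are compatible for all $s,t$, including $s=t$.

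**Lemma 3.6.** *If there is a compatible run, then there is a bounded compatible run. The existence of a compatible run is decidable.*

*Proof.* Call a tree *reduced* if no two siblings have the same label and isomorphic decorated subtrees below them. Let $n_h$ be the number of decorated reduced trees of height at most $h$, up to isomorphism. Then
$$n_0\le4^{|\Gamma|},\qquad n_{h+1}\le4^{|\Gamma|}\cdot2^{|W|n_h}.\tag{3}$$
Since heights are at most $R+1$, there are finitely many reduced trees, and they can be listed.

Each tree $T$ has a reduced subtree $T^\circ$ and a retraction $r:T\to T^\circ$ that preserves the root, parents, types, debts and labels. This follows by induction on height: reduce the subtrees at the children of the root, keep one of them from each isomorphism class (the label included), and map the others onto it. The subtree $T^\circ$ satisfies (Sat), since $r$ sends a child of $u\in T^\circ$ to a child of $u$.

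If $(g_t)$ is a compatible run, then the maps $r_{t+1}\circ g_t$, restricted to $T_t^\circ$, are steps of the same kinds. They form a compatible run of reduced trees.

Consider the finite graph whose vertices are the reduced trees, with an ordinary edge or a reset edge from $T$ to $T'$ whenever there is a step of that kind. Our run gives a set $\mathcal S$ of pairwise compatible vertices, each also compatible with itself. Since some reset edge is used twice, $\mathcal S$ contains a path that starts at a tree with $\varphi$ at depth $0$ and leads to a cycle through a reset edge.

Conversely, given such a set $\mathcal S$, following the path and repeating the cycle produces a bounded compatible run. The existence of $\mathcal S$ is decided by a finite search. ∎

## 4 The logic of all contractions

We now choose a scheme and a compatibility relation for which compatible runs correspond to complete contractions. The root of every tree will stand for the fixed point. We first extract a run from a model. Then we turn a bounded run into a new model, whose ratio is determined by the bound.

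### 4.1 Short paths

The labels are $o$, $\infty$, and $a^0,a^1,a^2$ for $a\in A$. The scheme is given by the table.

| $w$ | $a^0$ | $a^1$ | $a^2$ | $\infty$ | $o$ |
|---|---|---|---|---|---|
| $\ell(w)$ | $a$ | $a$ | $a$ | $0$ | $0$ |
| $w^+$ | $a^1$ | $a^1$ | $a^2$ | $\infty$ | $o$ |
| $w^\#$ | $a^2$ | $a^2$ | $o$ | $o$ | $o$ |

Edges labelled $a^1$ or $a^2$ are called *aged*, and edges labelled $o$ are called *old*. Informally, an aged edge is slightly shorter than $a$, and an old edge is much shorter even than this loss. The label $\infty$ marks a point that may still be far from the fixed point.

**Definition 4.1.** Let $c\in A$. A simple path of length $n$ is *$c$-short* if it has no edge labelled $\infty$, and one of the following holds:

- $n<c$;
- $n=c$ and the path has an aged edge;
- $n=c$ and the path has no old edge.

Trees $T$ and $T'$ are *compatible* if:

- **(C1)** their roots have the same type;
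- **(C2)** in each of them, the parent of a node labelled $a^2$ is the root or has label $o$ or $b^2$ for some $b$;
- **(C3)** in the tree obtained from disjoint copies of $T$ and $T'$ by identifying the roots, $u\,S_c\,v$ holds whenever the path from $u$ to $v$ is $c$-short.

Clearly, this is a compatibility relation.

### 4.2 Extracting a run

**Proposition 4.2.** *If $\varphi$ is satisfiable in a complete contraction, then there is a compatible run.*

*Proof.* Let $x\models\varphi$ in a complete $\lambda$-Lipschitz model, where $0<\lambda<1$. Let $*$ be the fixed point, and put $\varepsilon=(1-\lambda)/2$.

Begin with a root realized by $*$ and one child, labelled $\infty$ and realized by $x$, both without debts. Saturate this pretree to get $T_0$. Call a realized tree *ripe* if it has no debts, and all its nodes labelled $a^2$ or $\infty$ are realized within distance $\varepsilon$ of $*$. Obtain $T_{t+1}$ by advancing $T_t$, using a reset iff $T_t$ is ripe.

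Suppose that all steps from some $T_t$ on were ordinary. Then all later nodes labelled $a^2$ or $\infty$ would be images of the finitely many nodes of $T_t$. Every orbit converges to $*$, so by Lemma 3.5 a later tree would be ripe, a contradiction. Hence we have a run.

Every root is realized by $*$, which gives (C1). Condition (C2) holds in $T_0$, is preserved by ordinary steps, and holds after each reset by the last row of the table.

By induction on $t$, the distance between the points realizing the ends of an edge is at most
$$a\ \text{ for }a^0,\qquad\lambda a\ \text{ for }a^1\text{ and }a^2,\qquad\varepsilon\ \text{ for }o.$$
For an edge that has just become old, this is guaranteed by ripeness.

For (C3), take a $c$-short path from $u$ to $v$, of length $n$. It has at most two old edges, since these are incident to the root. Let $D$ be the distance between the points realizing $u$ and $v$.

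- If $n<c$, then $D\le(c-1)+2\varepsilon\le c$.
- If $n=c$ and there is an aged edge, then $D\le c-(1-\lambda)+2\varepsilon=c$.
- If $n=c$ and there is no old edge, then $D\le c$.

In each case $u\,S_c\,v$ follows. ∎

### 4.3 Constructing a contraction for $\varphi$

**Proposition 4.3.** *If there is a bounded compatible run, then $\varphi$ is satisfiable in a complete contraction.*

*Proof.* The proof has three parts. In (A) we put weights on the trees and form their wedge. In (B) we show that the steps define a contraction of it. In (C) we verify the hypotheses of the truth lemma.

**Step (A).** Let $N$ be a bound for the run. Put $k(0)=1$, and let $k(t+1)$ be $1$ if $g_t$ is a reset and $k(t)+1$ otherwise. Then $1\le k(t)\le N$. Choose a rational $\mu\in(0,1)$ with
$$\mu^{2N}>\frac{R}{R+1}.$$
In particular, $\mu>1/2$. Give the edges of $T_t$ the following weights.

| label | $a^0$ | $a^1$ | $a^2$ | $\infty$ | $o$ |
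|---|---|---|---|---|---|
| weight | $a$ | $a\mu^{k(t)}$ | $a\mu^{N+k(t)}$ | $(R+1)\mu^{k(t)-N}$ | $\mu^t/8$ |

An edge of length $a>0$ has weight greater than $aR/(R+1)$, and an edge labelled $\infty$ has weight at least $R+1$. Let $(X,d)$ be the wedge of these weighted trees, and put $f=\bigcup_tg_t$. By Lemma 2.3, $X$ is complete.

**Step (B).** We show that each $g_t$ is $\mu$-Lipschitz, so that $f$ is too. It suffices to check this for the two ends of an edge.

If $g_t$ is ordinary, then $k(t+1)=k(t)+1$. By the two tables, each edge is mapped to an edge of at most $\mu$ times its weight.

Let $g_t$ be a reset, so that $k(t+1)=1$. There are three cases.

- An old edge is mapped to an old edge of $\mu$ times its weight.
- An edge labelled $a^0$ or $a^1$ has weight at least $a\mu^N$, and is mapped to an edge of weight $a\mu^{N+1}$.
- An edge labelled $a^2$ or $\infty$ has weight greater than $1/2$. Each of its ends is mapped to the root or to a node labelled $o$; for $a^2$ this uses (C2). So the images are at distance at most $1/4<\mu/2$.

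**Step (C).** The roots have the same type by (C1), and condition 1 of Lemma 3.4 is clear. For condition 2, let $d(u,v)\le c$ with $c\in A$, and let $n$ be the length of the path from $u$ to $v$. We claim that this path is $c$-short.

Since $c\le R$, the path has no edge labelled $\infty$. If $n\ge c+1$, then
$$d(u,v)>\frac{(c+1)R}{R+1}\ge c,$$
which is false. If $n=c$ and the path has an old edge but no aged edge, then its fresh edges weigh exactly $c$, and the old edge adds a positive amount. Again $d(u,v)>c$. This proves the claim.

The path lies in the union of at most two trees, so $u\,S_c\,v$ by (C3). Also, $\mathrm{dp}(v)\le\mathrm{dp}(u)+n\le\mathrm{dp}(u)+c$. By Lemma 3.4, $\varphi$ is satisfiable in $(X,d,f)$. ∎

### 4.4 Decidability

The matching lower bound is given by the next lemma, whose proof is in the Appendix.

**Lemma 4.4.** *Let $\mathcal K$ be a class of nonexpansive systems that includes all finite contractions. Then satisfiability in $\mathcal K$ is TOWER-hard.*

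**Theorem 4.5.** *The logics $\mathrm{DML}^c_{<1}$ and $\mathrm{DML}_{<1}$ are decidable and TOWER-complete.*

*Proof.* By Propositions 4.2 and 4.3 and Lemma 3.6, $\varphi$ is satisfiable in a complete contraction iff there is a compatible run, and this is decidable.

After rescaling, $R$ is at most exponential in the size of the original formula. By (3), the number of reduced trees is bounded by a tower of exponentials of elementary height. The search in Lemma 3.6 takes time elementary in this number, so the problem is in TOWER.

Lemma 2.2 transfers this bound to arbitrary contractions. Lemma 4.4 gives hardness in both cases, and TOWER is closed under complement. ∎

## 5 The logics of a fixed Lipschitz constant

### 5.1 Constants $\lambda\ge1$

In this case edges are never forced to shrink, and different trees of a run can be kept far apart.

**Theorem 5.1.** *For each rational $\lambda\ge1$, we have $\mathrm{DML}_\lambda=\mathrm{DML}^c_\lambda$, and this logic is decidable. For $\lambda=1$ it is TOWER-complete.*

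*Proof.* The labels are the pairs $(a,l)$, where $a\in A$ and $l=\min\{a\lambda^j,R+1\}$ for some $j\ge0$. There are finitely many of them. The label $(a,l)$ has length $a$ and *weight* $l$. The fresh label $a^0$ is $(a,a)$, there is no old label, and
$$(a,l)^+=(a,l)^\#=(a,\min\{\lambda l,R+1\}).$$
Call two trees compatible if, within each of them, $u\,S_c\,v$ holds whenever the path from $u$ to $v$ has weight at most $c\in A$.

Let $x\models\varphi$ in a $\lambda$-Lipschitz model. Start from a single node realized by $x$, without debts, and saturate it. Then advance repeatedly, using a reset whenever there are no debts. By Lemma 3.5, this gives a run. By induction, the ends of an edge of weight $l\le R$ are realized at distance at most $l$. So the run is compatible.

Conversely, take a compatible run, and let $X$ be the disjoint union of its trees. Within one tree, let $d$ be the minimum of the weighted distance and $R+1$. Between different trees, let $d=R+1$. Distinct points are at distance at least $1$, so this metric is complete.

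Steps multiply weights by at most $\lambda$, and $\lambda\ge1$. Hence $f=\bigcup_tg_t$ is $\lambda$-Lipschitz. If $d(u,v)\le c\in A$, then $u$ and $v$ lie in one tree, and the path between them has weight, and so length, at most $c$. Thus Lemma 3.4 applies, and $\varphi$ is satisfiable in a complete $\lambda$-Lipschitz system.

The equality of the two logics follows, and Lemma 3.6 gives decidability. The complexity for $\lambda=1$ is obtained as in Theorem 4.5. ∎

**Remark 5.2.** Maps with $d(f(x),f(y))<d(x,y)$ for all $x\ne y$ are sometimes also called contracting. Their logic is $\mathrm{DML}_1$. Indeed, for $\lambda=1$ the metric just built takes values in $\{0,\dots,R+1\}$. Fix $1=\theta_0>\theta_1>\dots>R/(R+1)$, and multiply the distance between $u\in T_s$ and $v\in T_t$ by $\theta_{\min\{s,t\}}$. The result is a metric with the same closed balls of radii $1,\dots,R$, and $f$ strictly decreases it.

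### 5.2 Constants $\lambda<1$

Fix a rational $\lambda\in(0,1)$. For the upper bound, we need to replace completeness with a condition that passes to countable subsystems.

**Lemma 5.3.** *A formula is satisfiable in a complete $\lambda$-Lipschitz system iff it is satisfiable in a $\lambda$-Lipschitz system with a fixed point.*

*Proof.* One direction is Banach's theorem. For the other, let $(X,d,f)$ have a fixed point $*$, and let $\delta>0$ be a lower bound for the radii in the formula. Let $X_t$ be a copy of $X$ with base point $*$, in which distinct points $x,y$ are at distance $\max\{d(x,y),\delta\lambda^t\}$. Each $X_t$ is complete, and $f:X_t\to X_{t+1}$ is $\lambda$-Lipschitz. By Lemma 2.3, the wedge is a complete $\lambda$-Lipschitz system.

The projection of the wedge onto $X$ commutes with the maps. For $a\ge\delta$, it sends the closed ball of radius $a$ around any point onto the closed ball of radius $a$ around its image. So the formula is satisfied under the pulled-back valuation. ∎

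For the lower bound, we use the *recurrent tiling problem*. Its input is a finite set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$, and a tile $\tau_0$. It asks for a map $\theta:\omega^2\to\Theta$ such that
$$\theta(i,j)\,H\,\theta(i+1,j),\qquad\theta(i,j)\,V\,\theta(i,j+1)$$
for all $i,j$, and $\theta(0,j)=\tau_0$ for infinitely many $j$. This problem is $\Sigma^1_1$-complete [5].

The idea is as follows. Suppose that two points are moved by $f$, and then each of them moves by at most $1-\lambda$. An upper bound $D$ on their distance is replaced with
$$\lambda D+2(1-\lambda).\tag{4}$$
This operation fixes the value $2$ and preserves the inequality $D>2$. So the relation of being within distance $2$ can be maintained forever, although all distances shrink.

**Theorem 5.4.** *For each rational $\lambda\in(0,1)$, the logics $\mathrm{DML}_\lambda$ and $\mathrm{DML}^c_\lambda$ are $\Pi^1_1$-complete.*

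*Proof.* **Upper bound.** Given a model of a formula, take a countable subset that contains a point satisfying the formula and the fixed point, if there is one. Close it under $f$ and under a choice of witnesses for the subformulas $\Diamond_a\psi$. Restriction to this subset preserves the truth of subformulas. The existence of a countable $\lambda$-Lipschitz model, with or without the requirement of a fixed point, is a $\Sigma^1_1$ statement. By Lemma 5.3, both logics are in $\Pi^1_1$.

**The reduction.** We use the tiles as variables, together with $z,c_0,c_1,c_2$. The indices of the $c_k$ are read modulo $3$. Put $s=1-\lambda$, $K=3/(1-\lambda)$, and
$$\alpha_{k,\tau}=c_k\wedge\bigvee_{\tau V\sigma}\sigma\ \wedge\ \Box_2\Big(c_{k+1}\to\bigvee_{\tau H\sigma}\sigma\Big).$$
Let $\beta$ be the conjunction of the formulas $\neg(\sigma\wedge\tau)$ for distinct tiles $\sigma,\tau$, and of the following formulas for all $k$ and $\tau$:
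$$c_k\wedge\tau\to{\bigcirc}\Diamond_s\,\alpha_{k,\tau},$$
$$z\wedge c_k\wedge\tau\to{\bigcirc}\Diamond_s\big(\alpha_{k,\tau}\wedge\Diamond_2(z\wedge c_{k+1})\big).$$
Finally, put
$$\xi=\Diamond_1\Big(z\wedge c_0\wedge\bigvee\Theta\Big)\ \wedge\ \mathsf G\,\Box_K\,\beta\ \wedge\ \mathsf{GF}\,\Box_1(c_0\to\tau_0).$$
We show that any $\lambda$-Lipschitz model of $\xi$ gives a recurrent tiling, and that a recurrent tiling gives a complete $\lambda$-Lipschitz model of $\xi$. This proves hardness for both logics.

**From a model to a tiling.** Let $x\models\xi$ and $x_t=f^t(x)$. By induction on $t=i+j$, we choose points $u_{i,j}$ with $d(x_t,u_{i,j})\le K$. Each $u_{i,j}$ will satisfy $c_i$ and some tile, and will satisfy $z$ if $j=0$. Then $\beta$ holds at $u_{i,j}$, so its tile is unique; call it $\theta(i,j)$.

The first conjunct of $\xi$ provides $u_{0,0}$ with $d(x_0,u_{0,0})\le1$. Suppose that the points with $i+j=t$ have been chosen. For each of them, $\beta$ provides $u_{i,j+1}$ satisfying $\alpha_{i,\theta(i,j)}$ within distance $s$ of $f(u_{i,j})$. For $(i,j)=(t,0)$, we choose $u_{t,1}$ together with a point $u_{t+1,0}$ that satisfies $z\wedge c_{t+1}$ and lies within distance $2$ of it. This point satisfies a tile by the last conjunct of $\alpha_{t,\theta(t,0)}$. All new points lie within distance $\lambda K+s+2\le K$ of $x_{t+1}$.

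The vertical condition follows from the second conjunct of $\alpha_{i,\theta(i,j)}$. By (4) and induction on $j$,
$$d(u_{i,j+1},u_{i+1,j})\le2 .$$
So the last conjunct of $\alpha_{i,\theta(i,j)}$ gives the horizontal condition. Since $\lambda+s=1$, we also have $d(x_t,u_{0,t})\le1$ for all $t$. Hence the last conjunct of $\xi$ gives $\theta(0,t)=\tau_0$ for infinitely many $t$.

**From a tiling to a model.** Let $\theta$ be a recurrent tiling. We define finite weighted trees $Y_t$ with root $*$. The tree $Y_0$ is the path $*,x_0,u_{0,0}$, with two edges of weight $1$.

To obtain $Y_{t+1}$, take a copy of $Y_t$ with all weights multiplied by $\lambda$. Let $f$ be the map from $Y_t$ to this copy, and put $x_{t+1}=f(x_t)$. For all $i+j=t$, attach a new leaf $u_{i,j+1}$ to $f(u_{i,j})$ by an edge of weight $s$. Then attach a new leaf $u_{t+1,0}$ to $u_{t,1}$ by an edge of weight $2$.

By Lemma 2.3, the wedge of the $Y_t$ is a complete $\lambda$-Lipschitz system. Make $c_i$ and $\theta(i,j)$ true at $u_{i,j}$, and make $z$ true there if $j=0$. No other variable is true anywhere. Call the points $u_{i,j}$ *cells*.

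By induction on $t$, the cells of $Y_t$ have the following properties:

- **(a)** $d(x_t,u_{0,t})=1$, and $d(x_t,u_{i,t-i})>1$ for $i>0$;
- **(b)** for $i<i'$, the distance between $u_{i,t-i}$ and $u_{i',t-i'}$ is $2$ if $i'=i+1$, and is greater than $2$ otherwise.

Indeed, for existing columns the distance in (a) changes by $D\mapsto\lambda D+s$, and the distance in (b) changes by (4). For the new column, every path from $u_{t+1,0}$ starts with the edge of weight $2$ to $u_{t,1}$.

The path from a cell of $Y_t$ to $*$ passes through $x_t$, so every cell is at distance greater than $1$ from $*$. Therefore cells of different trees are more than $2$ apart, and the only cell within distance $1$ of $x_t$ is $u_{0,t}$. By (b), the only point satisfying $c_{i+1}$ within distance $2$ of $u_{i,j+1}$ is $u_{i+1,j}$. So $u_{i,j+1}\models\alpha_{i,\theta(i,j)}$. It follows that $\beta$ is true everywhere, and that $x_0\models\xi$. ∎

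**Remark 5.5.** The last model satisfies $d(f(x),f(y))=\lambda\,d(x,y)$ for all $x,y$. So the lower bound also holds for similarities of ratio $\lambda$.

## 6 Concluding remarks

Theorems 4.5 and 5.4 show that the difficulty lies in prescribing the ratio. For a given rational $\lambda<1$, it is $\Sigma^1_1$-complete to decide whether a formula has a $\lambda$-Lipschitz model. Yet one can decide whether some $\lambda<1$ will do, and if so, Proposition 4.3 computes such a $\lambda$.

Several questions are not answered here. The spaces of Section 4 are countable and in general not compact, and our construction does not decide the logics of contractions of compact, connected or Euclidean spaces. We have used closed balls only; open balls would require a finer notion of a short path. The proof of Theorem 5.4 uses $1-\lambda$ as a radius, so it does not cover irrational constants. Finally, we do not know an explicit axiomatization of $\mathrm{DML}^c_{<1}$.

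## Appendix

*Proof of Lemma 4.4.* We adapt the yardstick method of Stockmeyer [14].

**Machines.** Consider a deterministic machine working on a tape of $N\ge4$ cells. The first and last cells carry endmarkers $\vdash$ and $\dashv$, and the others initially carry the blank $\flat$. The head starts on $\vdash$ and never leaves the tape, and a halting configuration repeats forever.

Write down $\dashv$, followed by the successive configurations, with the state attached to the scanned symbol. This gives a sequence $s_0s_1\dots$ over a finite alphabet $\Sigma$ such that
$$s_0=s_N={\dashv},\qquad s_1=\iota,\qquad s_2=\dots=s_{N-1}=\flat,\qquad s_{n+N+1}=h(s_n,s_{n+1},s_{n+2})$$
for all $n\geq 0$. The letter $\iota$ and the function $h$ are computed from the machine and do not depend on $N$.

**Timers.** A formula $Y$ is an *$N$-timer with signal $p$* if, in every nonexpansive model, $x\models Y$ implies that $f^n(x)\models p$ exactly for $n=N$. For example,
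$$Y_0={\bigcirc}^4p_0\wedge\mathsf G(p_0\to{\bigcirc}\mathsf G\neg p_0)$$
is a timer with $N_0=4$.

Let $Y$ be an $N$-timer with signal $p$, and take a machine that halts on the tape of length $N$. Use $p'$ and the letters of $\Sigma$ as new variables. Put $\mathrm{only}(a)=\bigwedge_{b\in\Sigma\setminus\{a\}}\neg b$, and let $\mathrm{halt}$ be the disjunction of the letters containing a halting state. Let $Y'$ be the conjunction of the following formulas:

1. $\mathsf G\bigvee_{a\in\Sigma}(a\wedge\mathrm{only}(a))$, $\ \mathsf Fp'$, and $\mathsf G(p'\to{\bigcirc}\mathsf G\neg p')$;
2. ${\dashv}\wedge{\bigcirc}\iota\wedge\Diamond_1\big(Y\wedge{\bigcirc}{\bigcirc}\mathsf G({\bigcirc}\mathsf Fp\to\Box_1\mathrm{only}(\flat))\wedge\mathsf G(p\to\Box_1\mathrm{only}(\dashv))\big)$;
3. $\mathsf G\big(\mathsf Fp'\to(p'\leftrightarrow\mathrm{halt})\big)$;
4. for all $a,b,c\in\Sigma$, with $e=h(a,b,c)$,
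$$\mathsf G\Big(\mathsf Fp'\wedge a\wedge{\bigcirc}b\wedge{\bigcirc}{\bigcirc}c\to\Diamond_1\big(Y\wedge\mathsf G(p\to{\bigcirc}\Box_1\mathrm{only}(e))\big)\Big).$$

Let $x\models Y'$ in a nonexpansive model. By item 1, exactly one letter holds at each $f^n(x)$, and $p'$ holds at a unique time $N'$. Points at distance at most $1$ stay so under $f$. Hence item 2 shows that the letter at time $n$ is $s_n$ for $n\le N$, and item 4 extends this inductively to all $n\le N'+N+1$. By item 3, $N'$ is the first position of a halting letter in $(s_n)$. Thus $Y'$ is an $N'$-timer with signal $p'$.

**The reduction.** Apply this construction repeatedly, starting from $Y_0$, with a machine that counts in binary on the $N-2$ inner cells. We obtain $N_k$-timers $Y_k$ with signals $p_k$ and pairwise disjoint alphabets $\Sigma_k$, where
$$N_{k+1}\ge N_k\,2^{N_k-2}\ge2^{N_k}.$$

Now take a problem in TOWER and an input for it. For some $m$ elementary in the input size, a machine with this input built in decides the instance on the tape of length $N_{m-1}$. Use this machine to form $Y_m$ from $Y_{m-1}$, and put
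$$\zeta=Y_m\wedge\mathsf F(p_m\wedge\mathrm{accept}),$$
where $\mathrm{accept}$ is the disjunction of the letters containing an accepting state. The formula $\zeta$ is computable in elementary time. By the above, if it is satisfiable in a nonexpansive system, then the machine accepts.

**The finite model.** Suppose that the machine accepts. Build a finite rooted tree whose nodes have *levels* and *birth times*. The root has level $m$ and is born at time $0$. A node of level $k+1$ born at time $b$ has one child of level $k$ born at each of the times $b,b+1,\dots,b+N_{k+1}$. Choose $L$ with $L\ge b+N_k+2$ for every node of level $k$ born at time $b$. Choose $\mu\in(0,1)$ with $\mu^L>1/2$.

For $t\le L$, let $Z_t$ consist of the pairs $(u,t)$ such that $u$ is born by time $t$. Give its edges weight $\mu^t$, and join its root to a base point $*$ by an edge of weight $2\mu^t$. In the wedge of the $Z_t$, put $f(u,t)=(u,t+1)$ for $t<L$, and send all other points to $*$. This is a finite $\mu$-Lipschitz system. The closed unit ball around $(u,t)$ consists of this point, its parent if it has one, and its children in $Z_t$.

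Let $u$ have level $k$ and birth time $b$. At $(u,b+n)$, make true the letter $s_n\in\Sigma_k$ of the $k$-th machine if $k\ge1$, and the variable $p_k$ if $n=N_k$. At $*$, make true the blank of each $\Sigma_k$. No other variable is true anywhere.

By induction on $k$, the point $(u,b)$ satisfies $Y_k$. This is clear for $k=0$. For a node of level $k+1$, items 1 and 3 hold by definition. The diamonds in items 2 and 4 are witnessed by the child born at the moment in question. Indeed, up to time $L$, the only point in the unit ball around this child that carries a letter of $\Sigma_{k+1}$ is its parent, and all the times at which the boxes must hold are at most $L$.

So $\zeta$ holds at the root at time $0$. Hence $\zeta$ is satisfiable in $\mathcal K$ iff the machine accepts. ∎
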